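\documentclass{article}
\usepackage{amsmath,amssymb,latexsym}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{df}[thm]{Definition}
\newtheorem{cor}[thm]{Corollary}
\numberwithin{equation}{section}

\newcommand{\PP}{\mathbf{P}}
\newcommand{\OO}{\mathcal{O}}
\newcommand{\QDM}{\mathcal{QDM}}
\newcommand{\rep}{\mathrm{rep}}
\newcommand{\ch}{\operatorname{ch}}
\newcommand{\Ch}{\operatorname{Ch}}
\newcommand{\Td}{\operatorname{Td}}
\newcommand{\Proj}{\operatorname{Proj}}
\newcommand{\Spec}{\operatorname{Spec}}
\newcommand{\Tor}{\operatorname{Tor}}
\newcommand{\head}[1]{\par\medskip\noindent\underline{\textbf{#1}}\ }

\title{Cyclic induction and the Riemann--Roch theorem\\ for Deligne--Mumford stacks}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle
\setcounter{section}{-1}

\section{Introduction}

Since Artin and Brauer, representations of a finite group $H$ have been studied through its cyclic subgroups in two ways. One may restrict a representation to them, which gives its character. One may also build virtual representations by induction from them. For example, take the function on $\langle h\rangle$ that equals the order of $h$ at $h$ and vanishes elsewhere. It induces to a non-zero multiple of the characteristic function of the conjugacy class of $h$, and these induced functions form a basis of the class functions. Induction is a direct image, so this basis is well suited to questions about direct images.

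The Grothendieck--Riemann--Roch theorem for Deligne--Mumford stacks, the central result of To\"en's thesis (\cite[Th.~3.36]{T1}; see also \cite{T2}), generalizes the first point of view. It gives a transformation from the higher $G$-theory of a stack $F$ to the homology of its inertia stack $I_F$. The transformation commutes with proper direct images, and for smooth $F$ it is the product of a Chern character and a Todd class. The original proof uses descent for presheaves of spectra, simplicial envelopes, Vistoli's decomposition theorem \cite{V2} and a Lefschetz formula. Non-representable morphisms need a separate argument.

We prove the theorem from the second point of view. Let $q:X\to I_F$ be proper, with $X$ a quasi-projective scheme. Induction from a cyclic group defines a map $\theta_X:G_*(X)\to G_*(F)$. We show that these maps give an isomorphism
$$\varinjlim_{X\to I_F}G_*(X)\ \simeq\ G_*(F).$$
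This is an ordinary colimit of vector spaces, in all degrees. The Riemann--Roch transformation is then \emph{defined} by $\theta_X(\xi)\mapsto q_*\tau_X(\xi)$, where $\tau_X$ is the transformation for schemes. Its covariance is immediate, whether or not the morphism is representable. The isomorphism itself comes from the localization sequence, Brauer characters and iterated joins. The formula for smooth stacks is a computation in $G_0$.

No resolution property or restriction on the stabilizers is needed. The argument also gives more than \cite{T1}: the transformation exists in all degrees without a quasi-projective moduli space, and it is covariant in all degrees for non-representable morphisms with singular source. The exact scope of the uniqueness assertion is discussed after Theorem~\ref{GRR}.

Let us place this proof among earlier work.
\begin{itemize}
\item Edidin \cite{E} gives a simple proof for $G_0$ of smooth complex quotient stacks. He deduces it from the equivariant Riemann--Roch and localization theorems of Edidin and Graham \cite{EG1,EG2}. Krishna and Sreedhar \cite{KS} extend this method to higher $G$-theory of singular complex quotient stacks. Tame quotient stacks are studied, following a strategy of Vistoli, by Schadeck \cite{Sc}; see also Sala \cite{Sa}. These works are the closest to ours. The idea of inverting a twisted direct image from $I_F$ comes from them, but we use none of their theorems.
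\item The motivic version of Choudhury, Deshmukh and Hogadi \cite{CDH} concerns smooth stacks, and takes To\"en's description of their $K$-theory as an input.
\item Iterated joins go back to Milnor \cite{M}. Basu and Patel \cite{BP} use fibrewise algebraic joins to approximate the cohomology of the image of a morphism. Here joins replace simplicial resolutions. We have not found the resulting presentation of $G_*(F)$ in the literature.
\item To identify the Todd class we borrow three devices. They are Kresch's use of jets (\cite[Lemme~3.28]{T1}, \cite{EHKV}), approximation by open subsets of vector bundles \cite{To,EG1}, and the Koszul computation usual in Lefschetz formulas \cite{Th}.
\end{itemize}

The first chapter contains two geometric constructions. The second proves the induction theorem. The third states the Riemann--Roch theorem and deduces it from the case of quasi-projective schemes.

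\head{Notations and Conventions:}

The base field $k$ has any characteristic and contains all roots of unity. We fix an embedding $\mu_\infty(k)\subset\mathbf{C}^*$ and let $\Lambda$ be the field generated by its image. All $K$-groups and Chow groups are tensored with $\Lambda$. An element of a finite group is \emph{tame} if its order is invertible in $k$.

A \emph{stack} is a separated Deligne--Mumford stack of finite type over $k$. We write $\QDM$ for the class of stacks whose coarse moduli space is quasi-projective.

\section{Chapter 1: Generalities on stacks}

We first fix notation and approximate smooth stacks by gerbes. This approximation is needed only for the Todd class. We then construct the joins used in Chapter~2.

\subsection{Some definitions and properties}

We use three standard facts about a stack $F$.
\begin{itemize}
\item[(S1)] There is a proper surjection onto $F$ from a quasi-projective scheme (Chow's lemma, \cite[Th.~1.1]{O}).
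\item[(S2)] If $F$ is reduced and non-empty, some non-empty open substack is a gerbe over an integral affine scheme \cite[11.5]{LMB}.
\item[(S3)] $F$ has a coarse moduli space, whose formation commutes with flat base change. \'Etale locally on this space, $F=[W/H]$ with $W$ affine and $H$ finite (\cite{KM}, \cite[2.2.3]{AV}).
\end{itemize}

The \emph{tame inertia stack} $I_F$, written $I_F^t$ in \cite{T1}, classifies pairs $(a,g)$, where $a$ is an object of $F$ and $g$ is a tame automorphism of $a$. The projection $\pi:I_F\to F$ is finite and unramified, so its sections are open and closed immersions. This applies to the unit section $\epsilon:F\to I_F$.

A morphism $f$ induces a morphism $If$ of inertia stacks. If $f$ is proper, or representable and \'etale, so is $If$. If $f$ is representable, the inverse image of the unit section under $If$ is the unit section.

In a chart as in (S3) we have $I_F=[\coprod_{h\ \mathrm{tame}}W^h/H]$. Thus, if $F$ is smooth, $I_F$ is smooth and $g$ has no eigenvalue $1$ on the conormal bundle $\mathcal N^\vee$ of $\pi$. If $F$ is in $\QDM$, so is $I_F$, because its moduli space is finite over that of $F$.

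We write $A_*(F)$ for the Chow groups. They have proper direct images and flat inverse images, and satisfy base change, excision and homotopy invariance \cite{G2,V1,Kr}.

\begin{lem}\label{jets}
Let $F$ be smooth and in $\QDM$. There is an open substack $U$ of a vector bundle over $F$ such that $A_*(F)\to A_*(U)$ is injective and $U$ is a gerbe over a smooth quasi-projective scheme $M$.
\end{lem}

\head{Proof:} Take finitely many charts $[W/H]$ as in (S3), with $W$ connected. Let $H_0$ be the kernel of the action. For each $h\notin H_0$, choose a function $\phi$ on $W$ with $h^*\phi\neq\phi$. The zero loci of the $n$-jets of $h^*\phi-\phi$ form a decreasing sequence of closed sets with empty intersection, so they are empty for large $n$. Fix an $n$ that works for all charts and all $h$, and let $E$ be the bundle of $n$-jets of functions on $F$. An element of $H$ that fixes a geometric point and acts trivially on the fibre of $E$ there lies in $H_0$.

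Let $U\subset E^{\oplus m}$ consist of the tuples that span the fibre. For large $m$ its complement has codimension greater than $\dim F$. Homotopy invariance and excision then give the injectivity.

In a chart, $U=[\widetilde U/H]$, where $H_0$ acts trivially and $H/H_0$ acts freely. So $U$ is a gerbe over its moduli space $M$, and $M$ is smooth. Finally, $M$ is open in the moduli space of $E^{\oplus m}$, which is affine and of finite type over that of $F$. $\Box$

\subsection{Iterated joins}\label{joins}

Let $I$ be a stack and $q:X\to I$ a proper surjection, with $X$ a quasi-projective scheme. Let $\ell:X\to\PP^r$ be quasi-finite. Then $(q,\ell):X\to I\times\PP^r$ is finite. Hence the graded algebra
$$\mathcal A=\OO_I\oplus\bigoplus_{d>0}q_*\ell^*\OO(d)$$
is finite over $\OO_I[t_0,\dots,t_r]$, and $\Proj_I\mathcal A=X$. The \emph{$m$-th join} of $X$ over $I$ is
$$J_m=\Proj_I\mathcal A^{\otimes m}.$$
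It is finite over $I\times P_m$, where $P_m=\PP^{m(r+1)-1}$. The augmentation $\mathcal A\to\OO_I$, applied to the last factor, gives closed immersions
$$X=J_1\subset J_2\subset\cdots$$
over linear embeddings $P_1\subset P_2\subset\cdots$.

\begin{lem}\label{qp}
Each $J_m$ is a quasi-projective scheme.
\end{lem}

\head{Proof:} Let $P_m^{(i)}$ be the domain of the projection $P_m\dashrightarrow\PP^r$ onto the $i$-th block of coordinates, and let $J_m^{(i)}$ be its inverse image in $J_m$. These open substacks cover $J_m$. The $i$-th inclusion $\mathcal A\to\mathcal A^{\otimes m}$ defines an affine morphism $J_m^{(i)}\to X$, so $J_m$ is a scheme.

Now consider
$$J_m^{(i)}\longrightarrow X\times_{\PP^r}P_m^{(i)}\longrightarrow P_m.$$
The first map is quasi-finite because $J_m\to I\times P_m$ is finite. The second is quasi-finite because $\ell$ is. So $J_m$ is separated and quasi-finite over $P_m$, and Zariski's main theorem concludes. $\Box$

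\section{Chapter 2: $G$-theory of Deligne--Mumford stacks}

In this chapter we describe $G_*(F)$ by generators and relations coming from schemes. No cohomology theory is involved.

\subsection{First properties}

We write $G_*(F)$ for the $K$-theory of coherent sheaves and $K_*(F)$ for that of perfect complexes. The latter receives the $K$-theory of vector bundles and acts on $G_*(F)$. If $F$ is smooth, $K_*(F)=G_*(F)$. We use the following formal properties (\cite[\S\S5, 7]{Q}; for stacks see \cite[\S\S1--3]{Kh}).
\begin{itemize}
\item[(G1)] $G_*$ is covariant for proper morphisms of finite cohomological dimension, and contravariant for morphisms of finite Tor-dimension. The projection formula and flat base change hold. More generally, let $u:B\to F$ be of the first kind and $f:F'\to F$ of the second, and let $u':B\times_FF'\to F'$ be the projection. For a coherent sheaf $\mathcal M$ on $B$, derived base change gives
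$$f^*u_*[\mathcal M]=u'_*\sum_i(-1)^i[\Tor_i^{\OO_F}(\mathcal M,\OO_{F'})].$$
\item[(G2)] A closed substack and its complement give a long exact localization sequence, compatible with direct images. Also, $G_*$ turns filtered limits with flat affine transition maps into colimits.
\item[(G3)] $G_*(F\times\PP^r)=G_*(F)\otimes G_0(\PP^r)$, and $G_0(\PP^r)$ has as a basis the classes of linear subspaces of dimensions $0,\dots,r$.
\end{itemize}

Sheaves and complexes on $I_F$ split canonically according to the eigenvalues of $g$, which we call \emph{weights}. Let $\rho$ be the automorphism of $K_*(I_F)$ and of $G_*(I_F)$ that multiplies the part of weight $\zeta$ by $\zeta$. Weights multiply under tensor product, so $\rho$ respects products.

\begin{df}
A \emph{loop} in $F$ is a proper morphism $q:X\to I_F$ with $X$ a quasi-projective scheme. We let $L_*(F)$ be the quotient of $\bigoplus_{(X,q)}G_*(X)$ by the relations $\xi=h_*\xi$, where $h$ runs over the morphisms of loops over $I_F$.
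\end{df}

A finite disjoint union of loops is a loop. Hence every element of $L_*(F)$ comes from a single loop, which by (S1) may be taken surjective.

Let $q=(a,g)$ be a loop. Choose $N$ invertible in $k$ with $g^N=1$, and let $C=\langle\sigma\rangle$ be cyclic of order $N$. Sending $\sigma$ to $g$ extends $q$ to a morphism
$$v:X\times BC\longrightarrow I_F,\qquad\text{and we put}\quad u=\pi v.$$
Both are proper and of finite cohomological dimension. Let $\mathcal L_\zeta$ be the line bundle on $BC$ on which $\sigma$ acts by $\zeta$. We define
$$\delta=\sum_{\zeta^N=1}\zeta^{-1}[\mathcal L_\zeta],\qquad
\theta_X(\xi)=u_*(\xi\boxtimes\delta)\in G_*(F)\quad\text{for }\xi\in G_*(X).$$
The character of $\delta$ is $N$ at $\sigma$ and $0$ elsewhere.

The direct image of $\xi$ under $X\to X\times BC$ is $\sum_\zeta\xi\boxtimes\mathcal L_\zeta$, and $v_*(\xi\boxtimes\mathcal L_\zeta)$ has weight $\zeta$. Therefore
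\begin{equation}\label{twist}
v_*(\xi\boxtimes\delta)=\rho^{-1}q_*\xi,\qquad \theta_X=\pi_*\rho^{-1}q_*.
\end{equation}
So $\theta_X$ is independent of $N$, and the maps $\theta_X$ define a map $\theta:L_*(F)\to G_*(F)$.

If $f:F\to F'$ is proper and of finite cohomological dimension, the morphism attached to the loop $If\circ q$ is $fu$. Hence
\begin{equation}\label{cov}
f_*\,\theta_{(X,q)}=\theta_{(X,\,If\circ q)}.
\end{equation}
For $y\in K_*(F)$, formula (\ref{twist}) and the projection formula give
\begin{equation}\label{lin}
y\cdot\theta_X(\xi)=\theta_X(q^*\rho\pi^*y\cdot\xi).
\end{equation}

\subsection{The induction theorem}

\begin{thm}\label{ind}
For every stack $F$, the map $\theta:L_*(F)\to G_*(F)$ is bijective.
\end{thm}

\head{Proof:} Put $I=I_F$. Take a surjective loop $X\to I$ and a quasi-finite map $\ell:X\to\PP^r$, and form the joins of \S\ref{joins}. By Lemma~\ref{qp}, $J_m$ is a loop in $F\times P_m$, and also in $F$. By (\ref{cov}) we obtain a map
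$$\Theta:\varinjlim_mG_*(J_m)\longrightarrow\varinjlim_mG_*(F\times P_m).$$
We first show that $\Theta$ is bijective, and then remove the factors $P_m$.

\begin{lem}\label{fibre}
Let $s$ be a point of $I$ with values in an algebraically closed field $\Omega$. There are compatible closed immersions $\PP^{m-1}_\Omega\subset J_{m,s}$, which are linear embeddings into $P_{m,\Omega}$, such that
$$\varinjlim G_*(\PP^{m-1}_\Omega)\longrightarrow\varinjlim G_*(J_{m,s})$$
is surjective.
\end{lem}

\head{Proof:} Let $A=s^*\mathcal A$. A point of the non-empty scheme $X_s=\Proj A$ gives a graded surjection $A\to\Omega[z]$. Its tensor powers define the closed immersions.

Fix $m$, put $n=m(r+1)$, and rename the coordinates of $P_m$ as $t_1,\dots,t_n$. Consider the closed subscheme
$$Y=\Proj A^{\otimes m}[z_1,\dots,z_n]\ \subset\ J_{m+n,s}.$$
It contains $Z=\Proj\Omega[z_1,\dots,z_n]$, which lies in $\PP_\Omega^{m+n-1}$. The complement $Y-Z$ is the vector bundle $\OO(1)^{\oplus n}$ over $J_{m,s}$, and the inclusion of $J_{m,s}$ is its zero section.

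This zero section is the composite of closed immersions
$$J_{m,s}\times\{0\}\ \subset\ J_{m,s}\times\mathbf A^1\ \subset\ Y-Z,$$
where the second is given by $z_i=\lambda t_i$, with $\lambda$ the coordinate on $\mathbf A^1$. The first induces zero on $G_*$, by additivity applied to the sequences
$$0\to\mathcal E[\lambda]\xrightarrow{\ \lambda\ }\mathcal E[\lambda]\to\mathcal E\to0.$$
By localization, the image of $G_*(J_{m,s})$ in $G_*(Y)$ therefore comes from $G_*(Z)$. $\Box$

\begin{lem}\label{Theta}
The map $\Theta$ is bijective.
\end{lem}

\head{Proof:} For a locally closed substack $V$ of $F$ we have $I_V=I\times_FV$. Let $\Theta_V$ be the map obtained by restricting $J_m$ and $F\times P_m$ to $V$. We use the same notation for generic gerbes and their scalar extensions.

We argue by noetherian induction on the closed substack $V$, which we may assume reduced. For $U$ open in $V$, the maps $\Theta_{V-U}$, $\Theta_V$, $\Theta_U$ form a morphism of long exact sequences, and $\Theta_{V-U}$ is bijective if $U\neq\emptyset$. Using (S2), let $U$ shrink to a gerbe $\Gamma$ over a field $\kappa$, and pass to the colimit. By (G2) and the five lemma, it suffices to treat $\Theta_\Gamma$.

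For a finite extension of $\kappa$, inverse and direct images commute with $\Theta$, and their composite is multiplication by the degree. So the kernel and cokernel of $\Theta_\Gamma$ inject into those obtained over an algebraic closure $\Omega$ of $\kappa$. We may thus assume that $\Gamma=BH$ over $\Omega$, with $H$ a finite group.

Let $h$ run over representatives of the tame conjugacy classes of $H$, with centralizers $Z_h$. Then $I_\Gamma=\coprod_hBZ_h$, and $S=\coprod_h\Spec\Omega$ is a finite \'etale cover of it. Lemma~\ref{fibre} gives the first map in
\begin{multline*}
\varinjlim G_*(S\times\PP^{m-1})\longrightarrow\varinjlim G_*(J_m\times_IS)\\
\longrightarrow\varinjlim G_*(J_m\times_F\Gamma)\xrightarrow{\ \Theta_\Gamma\ }\varinjlim G_*(\Gamma\times P_m),
\end{multline*}
and shows that it is surjective. The second map is also surjective. Indeed, for a finite \'etale cover $e$ of a quasi-projective scheme, $e_*e^*$ is multiplication by $[e_*\OO]$. This class is invertible, because classes of rank zero are nilpotent.

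It is therefore enough to show that the whole composite is bijective. By (G3), it is the tensor product of $\theta_S:G_*(S)\to G_*(BH)$ with the isomorphism $\varinjlim G_0(\PP^{m-1})\simeq\varinjlim G_0(P_m)$ that matches linear subspaces.

Quillen's d\'evissage gives $G_*(BH)=G_0(BH)\otimes K_*(\Omega)$, and $\theta_S$ is $K_*(\Omega)$-linear. So only degree $0$ remains. Brauer characters identify $G_0(BH)$ with the $\Lambda$-valued class functions on the tame elements of $H$ \cite[\S18.2]{Se}. The map $\theta_S$ sends the basis vector indexed by $h$ to $\operatorname{Ind}_{\langle h\rangle}^H\delta$. The character of this element is $|Z_h|$ on the class of $h$ and $0$ elsewhere. These characters form a basis. $\Box$

\head{Surjectivity of $\theta$:} Let $x\in G_*(F)$, and push it into $F\times P_1$ using a rational point of $P_1$. By Lemma~\ref{Theta}, its image in some $G_*(F\times P_m)$ comes from a class $\xi\in G_*(J_m)$. Projecting to $F$ gives $x=\theta_{J_m}(\xi)$.

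\head{Injectivity of $\theta$:} Suppose $\theta_X(\xi)=0$, with $X$ a surjective loop. Choose an immersion $\ell:X\to\PP^r$. This makes $X$ a loop in $F\times\PP^r$; let $x\in G_*(F\times\PP^r)$ be the image of $\xi$. Its direct image on $F$ is zero. So $x$ lies in $G_*(F)\otimes\ker\chi$, where $\chi:G_0(\PP^r)\to\Lambda$ is the Euler characteristic.

Let $\varphi:\PP^r\to\PP^r$ square the coordinates. In the basis of linear subspaces, $\varphi_*$ is triangular with diagonal entries $1,2,\dots,2^r$. It preserves $\chi$, so its eigenvalues on $\ker\chi$ are $2,\dots,2^r$. Thus $R(\varphi_*)x=0$, where
$$R(t)=\prod_{j=1}^r(t-2^j)=\sum_{j=0}^rc_jt^j.$$

Let $X'$ be the disjoint union of $r+1$ copies of the loop $X$, and map the $j$-th copy to $\PP^r$ by $\varphi^j\ell$. The class $\xi'=(c_j\xi)_j\in G_*(X')$ has image $R(\varphi_*)x=0$ in $G_*(F\times\PP^r)$. By Lemma~\ref{Theta} applied to $X'$, it vanishes in some join of $X'$, and hence in $L_*(F)$. But in $L_*(F)$ we have $\xi'=R(1)\xi$, and $R(1)\neq0$. So $\xi=0$ in $L_*(F)$. $\Box$

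\section{Chapter 3: Cohomology with coefficients in representations and the Grothendieck--Riemann--Roch theorem}

We recall the objects that appear in the statement, and the theorem for schemes. Existence, covariance and uniqueness then follow directly from Theorem~\ref{ind}. Most of the chapter is spent identifying the Todd class.

\subsection{Cohomology of stacks}

As in \cite{T1}, we use either Gersten theory with coefficients in $\Lambda$, or de Rham theory if $k$ has characteristic zero \cite{G1,G2,H}. We write $H^\bullet(F)$ and $H_\bullet(F)$ for the total cohomology and Borel--Moore homology, computed on the \'etale site.

Only their basic formalism is needed. Homology is covariant for proper morphisms and contravariant for representable \'etale morphisms, and $e_*e^*$ is multiplication by the degree when $e$ is finite \'etale. Homology is a module over cohomology, and the projection formula holds. There is a multiplicative Chern character $\ch:K_*(F)\to H^\bullet(F)$, compatible with inverse images. The cycle map $A_*(F)\to H_\bullet(F)$ respects proper direct images, \'etale inverse images and Chern classes of vector bundles. In Gersten theory it is the inclusion of a direct summand.

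The following is the Riemann--Roch theorem for schemes, due to Baum, Fulton and MacPherson, Verdier, and Gillet (\cite[Th.~18.2]{F}, \cite[Th.~4.1]{G1}).

\begin{thm}\label{schemes}
For quasi-projective schemes $X$ there are maps $\tau_X:G_*(X)\to H_\bullet(X)$ with the following properties.
\begin{enumerate}
\item[(a)] They commute with proper direct images. If $X$ is smooth, then $\tau_X(\xi)=\ch(\xi)\Td(T_X)\cap[X]$.
\item[(b)] If $y\in K_m(X)$, $\xi\in G_n(X)$ and $mn=0$, then $\tau_X(y\cdot\xi)=\ch(y)\cap\tau_X(\xi)$.
\item[(c)] On $G_0(X)$, $\tau_X$ is the cycle class of the Baum--Fulton--MacPherson map to $A_*(X)$. The latter satisfies $\tau_Y(f^*\xi)=\Td(T_f)\cap f^*\tau_X(\xi)$ for smooth $f:Y\to X$.
\end{enumerate}
\end{thm}

\noindent\underline{Remark:} The case $n=0$ of (b) and the comparison in (c) also follow from (a). Indeed, one may pass to the perfect closure of $k$, which does not change rational Gersten homology. Then $G_0(X)$ is spanned by direct images from smooth quasi-projective schemes \cite{dJ}.

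\begin{df}[\cite{T1}]
Put $H_\bullet^{\rep}(F)=H_\bullet(I_F)$, with $f_*$ and $f^*$ induced by $If$. For $y\in K_*(F)$ put
$$\Ch^{\rep}(y)=\ch(\rho\pi^*y)\in H^\bullet(I_F).$$
If $F$ is smooth, put
$$\alpha_F=\rho\Big(\sum_i(-1)^i\big[{\textstyle\bigwedge^i}\mathcal N^\vee\big]\Big),\qquad
\Td^{\rep}(F)=\ch(\alpha_F)^{-1}\Td(T_{I_F}).$$
\end{df}

The inverse exists because the rank of $\alpha_F$ is a product of factors $1-\zeta$ with $\zeta\neq1$. The map $\Ch^{\rep}$ commutes with inverse images. Since the bundles $\mathcal L_\zeta$ are torsion, we have on $I_{BC}=\coprod_{c\in C}BC$:
\begin{equation}\label{delta}
\Ch^{\rep}(\delta)=N\ \text{ on the component }c=\sigma,\qquad \Ch^{\rep}(\delta)=0\ \text{ on the others.}
\end{equation}

\subsection{The Riemann--Roch formula}

\begin{thm}[Grothendieck--Riemann--Roch]\label{GRR}
There is a unique family of linear maps
$$\tau_F^{\rep}:G_*(F)\longrightarrow H_\bullet^{\rep}(F),$$
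indexed by all stacks $F$, with the following properties.
\begin{enumerate}
\item[(1)] If $X$ is a quasi-projective scheme, $\tau_X^{\rep}=\tau_X$. If $F$ is smooth and in $\QDM$, then for all $x\in G_*(F)$,
$$\tau_F^{\rep}(x)=\Ch^{\rep}(x)\Td^{\rep}(F)\cap[I_F].$$
\item[(2)] If $f:F\to F'$ is proper and of finite cohomological dimension, then $f_*\tau_F^{\rep}=\tau_{F'}^{\rep}f_*$.
\item[(3)] If $f:F'\to F$ is representable and \'etale, then $f^*\tau_F^{\rep}=\tau_{F'}^{\rep}f^*$ on $G_0(F)$.
\item[(4)] If $y\in K_m(F)$, $x\in G_n(F)$ and $mn=0$, then
$$\tau_F^{\rep}(y\cdot x)=\Ch^{\rep}(y)\cap\tau_F^{\rep}(x).$$
\end{enumerate}
Uniqueness still holds if the family and the conditions are restricted to $\QDM$, to degree $0$, or to both. Moreover:
\begin{enumerate}
\item[(5)] In each degree, $\tau^{\rep}$ is the only extension of its restriction to $\QDM$ that satisfies (2).
\end{enumerate}
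\end{thm}

\noindent\underline{Remark:} Finite cohomological dimension is the condition under which $f_*$ is defined on $G_*$. In \cite[Th.~3.36]{T1}, property (2) is obtained in positive degree only within $\QDM$, for $f$ representable or $F$ smooth. Properties (4) and (5) are obtained there only for $x\in G_0$. Uniqueness is asserted for this shorter list, but no argument is given for it. From the shorter list we get uniqueness in degree $0$ and for smooth stacks. For higher $G$-groups of singular stacks, our uniqueness proof uses the stronger forms of (2) and (4) stated here, and we do not claim it without them.

\head{Proof:} We construct the transformation, prove its formal properties, and finish with the formula in (1).

\head{Definition of $\tau_F^{\rep}$:} By Theorem~\ref{schemes}(a), the maps $q_*\tau_X:G_*(X)\to H_\bullet(I_F)$ are compatible with morphisms of loops. By Theorem~\ref{ind}, there is a unique linear map such that
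$$\tau_F^{\rep}(\theta_X\xi)=q_*\tau_X(\xi)$$
for every loop $q:X\to I_F$. For a quasi-projective scheme, the identity loop gives $\tau_X^{\rep}=\tau_X$.

\head{Proof of (2) and (4):} By (\ref{cov}), both sides of (2) send $\theta_X\xi$ to $(If\circ q)_*\tau_X(\xi)$. By (\ref{lin}) and Theorem~\ref{schemes}(b),
$$\tau_F^{\rep}(y\cdot\theta_X\xi)=q_*\big(q^*\Ch^{\rep}(y)\cap\tau_X(\xi)\big)=\Ch^{\rep}(y)\cap\tau_F^{\rep}(\theta_X\xi).$$

\head{Proof of uniqueness and of (5):} Every class in $G_*(F)$ has the form $u_*(\xi\boxtimes\delta)$, and $B=X\times BC$ is in $\QDM$. This gives (5).

Now let $\tau'$ satisfy (1), (2) and (4). It suffices to determine $\tau'_B(\xi\boxtimes\delta)$. By (4) and (\ref{delta}), this class lies on the component $B$ of $I_B$ indexed by $\sigma$. By (1) and (2), its direct image on $X$ is $\tau_X(\xi)$. Finally, $H_\bullet(B)\to H_\bullet(X)$ is bijective, because the finite \'etale cover $X\to B$ induces a surjective section of it.

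\head{Proof of (3):} By Theorem~\ref{schemes}(c), the map $\tau_F^{\rep}$ on $G_0(F)$ is the cycle class of the corresponding map for Gersten theory, which takes values in $A_*(I_F)$. We may therefore do all computations on $G_0$ in Chow groups. The next lemma serves for both (3) and (1).

For a class $w=\sum_\zeta w_\zeta\boxtimes\mathcal L_\zeta$ on a product with $BC$, put $w(\sigma)=\sum_\zeta\zeta w_\zeta$. Since $\mathcal L_\zeta\cdot\delta=\zeta\delta$, we have $\delta\cdot w=w(\sigma)\boxtimes\delta$.

\begin{lem}\label{pull}
Let $f:F'\to F$ be representable, unramified and of finite Tor-dimension. Let $X$ be a loop in $F$ and $\mathcal E$ a coherent sheaf on $X$. Put
$$Y=(X\times BC)\times_FF',\qquad w=\sum_i(-1)^i[\Tor_i^{\OO_F}(\mathcal E\boxtimes\OO_{BC},\OO_{F'})]\in G_0(Y).$$
Then $q':X'=X\times_{I_F}I_{F'}\to I_{F'}$ is a loop in $F'$, and $X'\times BC$ is open and closed in $Y$. If $w'$ is the restriction of $w$ to $X'\times BC$, then
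$$\tau_{F'}^{\rep}(f^*\theta_X[\mathcal E])=q'_*\tau_{X'}(w'(\sigma)).$$
\end{lem}

\head{Proof:} The space $W=X\times_FF'$ is separated and unramified over $X$, so it is a quasi-projective scheme. The group $C$ acts on $W$ over $X$, and $Y=[W/C]$. A point of $W$, with values in any scheme, is fixed by $\sigma$ exactly when $g$ lifts to an automorphism of its image in $F'$. The lift is then unique. So the fixed scheme of $\sigma$ is $X'$. It is open and closed because $W\to X$ is unramified and separated. Hence
$$Y=(X'\times BC)\sqcup Y_1,$$
and $\sigma$ belongs to no stabilizer of $Y_1$.

Let $u':Y\to F'$ be the projection. By (G1), $f^*\theta_X[\mathcal E]=u'_*(\delta\cdot w)$. By (\ref{delta}), $\Ch^{\rep}(\delta)$ vanishes on $I_{Y_1}$. By (4) and (2), the part of $u'_*(\delta\cdot w)$ coming from $Y_1$ is therefore killed by $\tau_{F'}^{\rep}$. The other part is $\theta_{X'}(w'(\sigma))$. $\Box$

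\medskip
Suppose $f$ is \'etale. Then $X'\to X$ is \'etale and $w'(\sigma)=[\mathcal E|_{X'}]$. By Theorem~\ref{schemes}(c) and base change, the right side in the lemma is $(If)^*q_*\tau_X[\mathcal E]$. The classes $\theta_X[\mathcal E]$ span $G_0(F)$, so (3) follows.

\head{Proof of (1):} For any stack, put $\tau_F^1=\epsilon^*\tau_F^{\rep}:G_0(F)\to A_*(F)$. By (2) and (3), these maps commute with representable proper direct images and representable \'etale inverse images. If $F$ is smooth, (4) gives
$$\tau_F^1(x)=\ch(x)\cap t_F,\qquad\text{where }t_F=\tau_F^1(1).$$

We shall twice use the following observation.
\begin{itemize}
\item[$(*)$] Let $q:X\to F$ be a proper surjection from a quasi-projective scheme to a smooth stack. Let $\xi$ be the class of a high power of an ample line bundle on $X$. Then $q_*\xi$ has positive rank on every component of $F$. So $\ch(q_*\xi)$ and its inverse images act invertibly on Chow groups.
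\end{itemize}

\begin{lem}\label{todd}
If $F$ is smooth and in $\QDM$, then $t_F=\Td(T_F)\cap[F]$.
\end{lem}

\head{Proof:} Let $f:V'\to V$ be a smooth morphism of smooth stacks, and let $q:X\to V$ and $\xi$ be as in $(*)$. Suppose that $V'_X=X\times_VV'$ has a finite \'etale cover $e:Y\to V'_X$ by a quasi-projective scheme. We claim that
\begin{equation}\label{smooth}
t_{V'}=\Td(T_f)\cap f^*t_V.
\end{equation}
Let $f_X:V'_X\to X$ be the projection. We have
$$\tau^1_{V'_X}(f_X^*\xi)=\Td(T_{f_X})\cap f_X^*\tau_X(\xi).$$
Indeed, $e^*$ is injective, and it turns this equality into Theorem~\ref{schemes}(c) for $Y\to X$. Taking direct images on $V'$ and using flat base change, we get
$$f^*\ch(q_*\xi)\cap t_{V'}=\Td(T_f)\cap f^*\big(\ch(q_*\xi)\cap t_V\big).$$
Cancelling by $(*)$ proves the claim.

Now take $U$ and $M$ from Lemma~\ref{jets}. The claim applies to the proper \'etale morphism $U\to M$. To see this, choose $X\to U$ by (S1). Its graph $X\to X\times_MU$ is a base change of the diagonal of a gerbe, hence a finite \'etale cover. Since $t_M=\Td(T_M)\cap[M]$, we get $t_U=\Td(T_U)\cap[U]$.

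The claim also applies to $U\to F$, since $X\times_FU$ is open in a vector bundle over $X$. So $t_F$ and $\Td(T_F)\cap[F]$ have the same image in $A_*(U)$, and are therefore equal. $\Box$

\medskip
Let $F$ be smooth and in $\QDM$, and put $I=I_F$. Since $G_*(F)=K_*(F)$, property (4) gives $\tau_F^{\rep}(x)=\Ch^{\rep}(x)\cap\tau_F^{\rep}(1)$ in all degrees. It remains to prove that
\begin{equation}\label{goal}
\ch(\alpha_F)\cap\tau_F^{\rep}(1)=\Td(T_I)\cap[I].
\end{equation}
The automorphism $g$ of the object $(a,g)$ defines an open and closed section $\Delta:I\to I_I$, with $I\pi\circ\Delta=\mathrm{id}$. We show that both sides of (\ref{goal}) equal $\Delta^*\tau_I^{\rep}(1)$.

\medskip\noindent\underline{The left side:} Apply Lemma~\ref{pull} to $\pi:I\to F$. The part of $X'$ over $\Delta(I)$ is $X$, and the corresponding inclusion $X\times BC\subset Y$ is the graph of $v$. Near this graph, $\pi$ is \'etale locally a regular closed immersion whose ideal annihilates $\mathcal E$. The Koszul complex that computes the Tor sheaves thus has zero differential, and $\Tor_i$ is canonically $\mathcal E\otimes v^*\bigwedge^i\mathcal N^\vee$. So $w'(\sigma)$ restricts to $q^*\alpha_F\cdot[\mathcal E]$ on $X$, and the lemma gives
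$$\Delta^*\tau_I^{\rep}(\pi^*x)=\ch(\alpha_F)\cap\tau_F^{\rep}(x)$$
for $x=\theta_X[\mathcal E]$. These classes span $G_0(F)$, so the equality holds for $x=1$.

\medskip\noindent\underline{The right side:} Choose $q:X\to I$ and $\xi$ as in $(*)$. Then $\Delta q$ is a loop in $I$, and the morphism $X\times BC\to I$ attached to it is $v$. By (\ref{twist}), this loop sends $\xi$ to $z=\rho^{-1}q_*\xi\in G_0(I)$. We have
$$\Delta^*\Ch^{\rep}(z)=\ch(\rho z)=\ch(q_*\xi).$$
Using in turn (4), the definition of $\tau_I^{\rep}$, the covariance of $\tau^1$, and Lemma~\ref{todd} for $I$, we find
\begin{align*}
\ch(q_*\xi)\cap\Delta^*\tau_I^{\rep}(1)&=\Delta^*\tau_I^{\rep}(z)\\
&=q_*\tau_X(\xi)\\
&=\tau_I^1(q_*\xi)\\
&=\ch(q_*\xi)\Td(T_I)\cap[I].
\end{align*}
Cancelling $\ch(q_*\xi)$ proves (\ref{goal}), and the theorem. $\Box$

\subsection{An example of application}

\begin{cor}[Hirzebruch--Riemann--Roch]
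Let $F$ be a proper stack whose stabilizers have order invertible in $k$, and let $\mathcal E$ be a coherent sheaf on $F$. Then
$$\chi(F,\mathcal E)=\int_{I_F}\tau_F^{\rep}[\mathcal E].$$
If $F$ is also smooth and in $\QDM$, this equals $\int_{I_F}\Ch^{\rep}(\mathcal E)\Td^{\rep}(F)$.
\end{cor}

\head{Proof:} The morphism $F\to\Spec k$ has finite cohomological dimension. Apply (2) and (1) of Theorem~\ref{GRR}. $\Box$

\end{document}
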